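\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Iterated beta integrals along arbitrary paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Sato proved that normalized iterated beta integrals do not change
when all exponents are translated by the same number, provided that the path
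satisfies a topological condition. We find the translation law with no
condition on the path: the translated integral is an explicit finite sum of
untranslated ones, taken over the ways of erasing loops from the path. We then
determine when the correction terms cancel. Invariance under one non-integral
translation, for all sequences of points, characterizes the paths homotopic to
simple ones. This remains true at fixed exponents, except for figure-eight
paths at explicit values of the parameters. For a single sequence of distinct
points and a path with finite endpoints, we also give a necessary and
sufficient condition for invariance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Translation invariance and the choice of the path}

Zhao's 2-1 formula \cite{Zhao} and Zagier's 2-3-2 formula \cite{Zagier} are
two well-known identities for multiple zeta values. Hirose and Sato \cite{HS}
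discovered that both come from one symmetry of a family of iterated integrals,
which we now recall.

Fix a finite set $S\subset\CC$ and put $\hat S=S\cup\{\infty\}$. An
\emph{index} is a pair $(\bz;\ba)$ with $\bz=(z_0,\dots,z_n)\in S^{n+1}$,
$\ba=(\alpha_0,\dots,\alpha_n)\in\CC^{n+1}$ and $n\ge1$. The points $z_j$ need
not be distinct. Let $\gamma$ be a path in $\CC\setminus S$ from
$a\in\{z_0,\infty\}$ to $b\in\{z_n,\infty\}$, and write
$I_\gamma(a;\omega_1\cdots\omega_n;b)$ for the integral of
$\omega_1(t_1)\cdots\omega_n(t_n)$ over $t_1<\dots<t_n$ along $\gamma$. The
\emph{iterated beta integral} and its normalization are
\[
B_\gamma(\bz;\ba)=I_\gamma(a;\omega_1\cdots\omega_n;b),\qquad
\hat B_\gamma(\bz;\ba)=\frac{B_\gamma(\bz;\ba)}{B_\gamma(z_0,z_n;\alpha_0,\alpha_n)},
\]
where $\omega_j=(t-z_{j-1})^{-\alpha_{j-1}}(t-z_j)^{\alpha_j-1}dt$. Both are
continued meromorphically in $\ba$. We write
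$\ba+\lambda=(\alpha_0+\lambda,\dots,\alpha_n+\lambda)$.

\begin{thm}[{Hirose--Sato \cite[Theorem 28]{HS}}]\label{thm:HS}
Suppose that $\gamma$ is nontrivial and that one component of
$\PP^1\setminus\gamma$ contains $z_1,\dots,z_{n-1}$ together with a point of
$\{z_0,z_n,\infty\}\setminus\{a,b\}$. Then
$\hat B_\gamma(\bz;\ba+\lambda)=\hat B_\gamma(\bz;\ba)$ for all
$\lambda\in\CC$.
\end{thm}

For $S=\{\pm1\}$ and $\lambda=1/2$, the exponents $(0,\dots,0)$ on a finite
path lead to Zagier's formula, and the exponents $(1,0,\dots,0)$ on a path from
$\infty$ lead to Zhao's. Translation invariance also underlies the explicit
Galois descent for multiple $t$-values in \cite{CHS}.

The paths in these applications are simple. Hyperlogarithms are multivalued,
however, and one would like to allow any path. The invariance then fails. Let
$\delta$ be the segment from $z_0$ to $z_2$, and form $\gamma$ by inserting one
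counterclockwise curl around a nearby point $z_1$. With $e_z=dt/(t-z)$, we will
see in Example \ref{ex:curl} that
\begin{equation}\label{eq:curl}
\hat B_\gamma(z_0,z_1,z_2;\lambda,\lambda,\lambda)
=I_\delta(z_0;e_{z_1};z_2)+2\pi\ii\,e^{-2\pi\ii\lambda}.
\end{equation}
What replaces the invariance for a general path? And for exactly which paths
does it survive? These are the two questions of this paper.

\subsection{The translation formula}

The answer to the first question is simplest if we normalize by gamma factors
and fix all branches. We take our paths to be straight near both ends. A
\emph{framing} is a choice of real numbers $\theta_-,\theta_+$ such that the
path starts in the direction $e^{\ii\theta_-}$ and ends in the direction
$e^{\ii\theta_+}$. Put
\[
u(t)=\begin{cases}(t-z_0)^{-\alpha_0}/\Gamma(1-\alpha_0)&a=z_0,\\
\Gamma(\alpha_0)\,(z_0-t)^{-\alpha_0}&a=\infty,\end{cases}
\qquad
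v(t)=\begin{cases}(z_n-t)^{\alpha_n-1}/\Gamma(\alpha_n)&b=z_n,\\
\Gamma(1-\alpha_n)\,(t-z_n)^{\alpha_n-1}&b=\infty.\end{cases}
\]
The argument of the base in $u$ tends to $\theta_-$ at the start, and that in
$v$ tends to $\theta_+$ at the end. Continuing all powers along $\gamma$, we
define
\begin{equation}\label{eq:def}
\sB_\gamma(\bz;\ba)=\int_{t_1<\dots<t_n}u(t_1)
\prod_{j=1}^{n-1}\frac{(t_j-z_j)^{\alpha_j-1}}{(t_{j+1}-z_j)^{\alpha_j}}\;
v(t_n)\,dt_1\cdots dt_n .
\end{equation}
The factor by which this differs from $B_\gamma$ cancels in the normalization:
\[
\hat B_\gamma(\bz;\ba)=\sB_\gamma(\bz;\ba)/\sB_\gamma(z_0,z_n;\alpha_0,\alpha_n).
\]

Call $\gamma$ \emph{generic} if it is a smooth immersion whose only
self-intersections are finitely many transversal double points. Every homotopy
class contains such a path. We always frame a generic path by the initial and
final values of a continuous determination $\theta$ of $\arg\gamma'$.

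Let $p=\gamma(r_p)=\gamma(s_p)$, with $r_p<s_p$, be a double point. Put
$\varepsilon_p=1$ if the later branch crosses the earlier one from left to
right, and $\varepsilon_p=-1$ otherwise. Let $\pi m_p$ be the increment of
$\arg\bigl(\gamma'(r)/(\gamma(r)-p)\bigr)$ over $r_p<r<s_p$. Then $m_p$ is an
odd integer, and we set
\[
c_p(\lambda)=e^{\pi\ii\lambda(m_p+\varepsilon_p)}-e^{\pi\ii\lambda(m_p-\varepsilon_p)}.
\]
Let $\mathcal L(\gamma)$ consist of the sets $L$ of double points, the empty
set included, for which the intervals $[r_p,s_p]$ are pairwise disjoint. Let
$\gamma/L$ be the path obtained by erasing the loops $\gamma|_{[r_p,s_p]}$ for
$p\in L$. It \emph{keeps the framing of $\gamma$}. We put
$c_L=\prod_{p\in L}c_p$ and $\gamma/p=\gamma/\{p\}$.

\begin{thm}[Translation formula]\label{thm:main}
For every $\bz\in S^{n+1}$ and every generic path $\gamma$ from
$a\in\{z_0,\infty\}$ to $b\in\{z_n,\infty\}$, we have
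\[
\sB_\gamma(\bz;\ba+\lambda)=\sum_{L\in\mathcal L(\gamma)}c_L(\lambda)\,
\sB_{\gamma/L}(\bz;\ba)
\]
as meromorphic functions of $(\ba,\lambda)\in\CC^{n+2}$.
\end{thm}

The coefficients lie in $\ZZ[e^{\pm2\pi\ii\lambda}]$ and do not depend on the
index. For a simple path only $L=\emptyset$ occurs, and Theorem \ref{thm:HS}
follows from this case (Remark \ref{rem:recover}). Since $c_p(\lambda)=0$
exactly when $\lambda\in\ZZ$, integral translations are symmetries on every
path.

\subsection{Paths with translation invariance}

Erasing different loops may give homotopic paths, so the correction terms can
cancel. The next theorem says that they never all cancel identically, unless
the double points can be removed.

\begin{thm}\label{thm:simple}
Let $z\ne z'$ be points of $S$, and let $\gamma$ be a path from
$a\in\{z,\infty\}$ to $b\in\{z',\infty\}$ such that
$B_\gamma(z,z';\alpha,\alpha')$ is not identically zero. Fix one
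$\lambda\in\CC\setminus\ZZ$. Then
$\hat B_\gamma(\bz;\ba+\lambda)=\hat B_\gamma(\bz;\ba)$ holds identically in
$\ba$ for all sequences $\bz=(z,z_1,\dots,z_{n-1},z')$ in $S$ if and only if
$\gamma$ is homotopic to a simple path.
\end{thm}

Applications to multiple zeta values use special exponents, so we prove a finer
statement in which the exponents are fixed as well (Theorem \ref{thm:class}).
Exactly one further family of invariant paths then appears, the figure-eights.
They are invariant when $\alpha_0+\alpha_n+\lambda\in\ZZ$ if both ends are
finite, and when $\alpha_0-\alpha_n\in\ZZ$ if one end is infinite. Thus the
identities of Zagier type hold exactly on simple paths, while those of Zhao
type hold exactly on simple and figure-eight paths.

For one sequence $\bz$, as opposed to all of them, more paths are invariant.
When its points are distinct and the ends are finite, Theorem \ref{thm:single}
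describes these paths by a finite algebraic condition.

\subsection{Relation to earlier work}

Our proof of Theorem \ref{thm:main} rests on a classical fact: the Euler
transform shifts all exponents of a system in Okubo normal form. See
\cite{DR,Oshima} for this and its relation to Katz's middle convolution, and
\cite{BJL,Konnai} for the monodromy and connection coefficients of such
systems. What we add is to take the transform along a self-intersecting path
and to follow its jumps.

Differentiating Theorem \ref{thm:main} at $\lambda=0$ gives
$\sum_j\partial\sB_\gamma/\partial\alpha_j=2\pi\ii\sum_p\varepsilon_p\sB_{\gamma/p}$.
The operation $\gamma\mapsto\sum_p\varepsilon_p\,\gamma/p$ is a version of the
self-intersection map of Turaev \cite{Turaev}, who used it to characterize
simple loops based on the boundary of a surface; see also \cite{Massuyeau}.
Theorem \ref{thm:simple} is in that spirit, but we must allow several loops to
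be erased at once and the ends to turn freely. The closest earlier formulas
known to us are those of Alekseev, Naef and Ren for regularized holonomies of
the Knizhnik--Zamolodchikov equation. Their coaction formula
\cite[Theorem 1.1]{ANR2} contains the same sum over single loops, and their
generalized pentagon equation \cite{ANR1} has one factor for each double point.
A cyclic sum formula along self-intersecting paths is given in \cite{SCS}.

\subsection{Structure of the paper}

Part 1 is analytic. We describe $\sB_\gamma$ by a differential system (Section
\ref{sec:system}), prove the translation formula (Section \ref{sec:proof}), and
apply it to poles and hyperlogarithms (Section \ref{sec:special}). Part 2
treats the converse. The classification is stated in Section \ref{sec:class}
and reduced there to a linear independence statement (Section \ref{sec:indep})
and a topological statement (Section \ref{sec:loop}). Section \ref{sec:single}
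deals with a single sequence of points.

\subsection{A note on paths}

Paths are piecewise smooth and are composed from left to right. Homotopies take
place in $\PP^1$, fix the endpoints, and otherwise avoid $\hat S$. In
particular the ends may turn around $a$ and $b$. A path is \emph{simple} if its
interior is embedded. It is \emph{trivial} if $a=b$ and it is homotopic into
every neighbourhood of $a$.

\part{The translation formula}

\section{The differential system}\label{sec:system}

In this section, we express $\sB_\gamma$ as a pairing of two local solutions.
Along a framed path $\gamma$, define vectors $f=(f_0,\dots,f_n)$ and
$f^*=(f_0^*,\dots,f_n^*)$ by $f_0=u$, $f_n^*=v$ and
\begin{align*}
f_j(t)&=(t-z_j)^{-\alpha_j}\int_a^t(\tau-z_j)^{\alpha_j-1}f_{j-1}(\tau)\,d\tau,\\
f_j^*(t)&=(t-z_j)^{\alpha_j-1}\int_t^b(\tau-z_j)^{-\alpha_j}f_{j+1}^*(\tau)\,d\tau .
\end{align*}
Cutting $\gamma$ at any point $t$, the path composition formula gives
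\begin{equation}\label{eq:pair}
\sB_\gamma(\bz;\ba)=\langle f,f^*\rangle\coloneqq\sum_{j=0}^n(t-z_j)f_j(t)f_j^*(t).
\end{equation}
With the other exponents bounded, the integrals defining $f$ converge for
$\Re\alpha_0\ll0$ if $a$ is finite, and for $\Re\alpha_0\gg0$ if $a=\infty$.
Those defining $f^*$ converge for $\Re\alpha_n\gg0$ if $b$ is finite, and for
$\Re\alpha_n\ll0$ if $b=\infty$. Integrating the expansions at $a$ and $b$ term
by term continues $f$ and $f^*$ meromorphically to all $\ba$. In general we
define $\sB_\gamma$ by \eqref{eq:pair}, which agrees with the continuation in
\cite[Section 3]{HS}. The termwise integration also shows that
\begin{equation}\label{eq:local}
f_j/u\text{ is holomorphic at }a,\qquad f_j^*/v\text{ is holomorphic at }b,
\end{equation}
and that $f,f^*$ have no poles in the set $\Omega$ of those $\ba$ for which no
$\alpha_j$ and no $\alpha_j-\alpha_k$ ($j\ne k$) is an integer.

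The vector $f$ solves the system
\begin{equation}\label{eq:system}
(t-z_j)h_j'+\alpha_jh_j=h_{j-1}\qquad(0\le j\le n,\ h_{-1}=0),
\end{equation}
which is in Okubo normal form. For $\ba\in\Omega$, it is the only solution with
$h_0=u$ and all $h_j/u$ holomorphic at $a$. Indeed, the first nonzero component
of a difference of two such solutions would be a multiple of
$(t-z_j)^{-\alpha_j}$ with $j\ge1$, which has the wrong monodromy at $a$. Since
$((t-z_j)f_j^*)'=\alpha_jf_j^*-f_{j+1}^*$, with $f^*_{n+1}=0$, the pairing
$\langle h,f^*\rangle$ is constant in $t$ for every solution $h$.

If we replace the upper limit $b$ in the definition of $f^*$ by a point $t'$ of
$\gamma$, the sum \eqref{eq:pair} becomes $(t'-z_n)v(t')f_n(t')$. Hence,
whenever the integrals defining $f^*$ converge,
\begin{equation}\label{eq:limit}
\sB_\gamma(\bz;\ba)=\lim_{t\to b}\,(t-z_n)v(t)f_n(t).
\end{equation}

\begin{lem}\label{lem:homotopy}
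If $\gamma_1,\gamma_2$ are homotopic paths with arbitrary framings, then
$\sB_{\gamma_2}=e^{2\pi\ii(k\alpha_0+l\alpha_n)}\sB_{\gamma_1}$ for integers
$k,l$ independent of the index. If $\gamma$ is trivial, then $\sB_\gamma=0$.
\end{lem}

\begin{proof}
We may assume $\ba\in\Omega$. By \eqref{eq:local}, turning an end or changing
the framing affects $f$ and $f^*$ only through the branches of $u$ and $v$.
This gives the first claim. For a trivial path, the constant
$\langle f,f^*\rangle$ is $uv$ times a single-valued function near $a$. As $uv$
has nontrivial monodromy there, the constant is zero.
\end{proof}

We also record the case $n=1$. Let $z\ne z'$, and let $\delta$ be a simple path
that is nontrivial in $\CC\setminus\{z,z'\}$. By Euler's beta integral, up to a
nowhere vanishing entire factor,
\begin{equation}\label{eq:beta}
\sB_\delta(z,z';\alpha,\alpha')\quad\text{equals}\quad
\begin{cases}1/\Gamma(1-\alpha+\alpha')&\text{if $a$ and $b$ are finite},\\
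\Gamma(\alpha-\alpha')&\text{otherwise}.\end{cases}
\end{equation}
When $a=b=\infty$, one deforms $\delta$ into a Hankel contour around $z'$ and
uses the reflection formula.

\section{Proof of the translation formula}\label{sec:proof}

In this section, we prove Theorem \ref{thm:main}. By the identity theorem we
may assume the following.
\begin{itemize}
\item $\lambda$ is real, $2<\lambda<3$, and $\ba,\ba+\lambda\in\Omega$.
\item $\Re\alpha_0<-3$ if $a$ is finite, and $\Re\alpha_0>0$ if $a=\infty$.
\item $\Re\alpha_n>0$ if $b$ is finite, and $\Re\alpha_n<-3$ if $b=\infty$.
Moreover $|\Re\alpha_n|$ is so large that \eqref{eq:limit} applies to both
$\ba$ and $\ba+\lambda$.
\end{itemize}
Below, $u,v,f$ belong to the exponents $\ba$, and $\tilde f$ is the vector $f$
for the exponents $\ba+\lambda$.

Let $s$ be a time different from all $s_p$. Then $\gamma(r)\ne\gamma(s)$ for
$r<s$. Let $\phi(r,s)$ be the determination of $\arg(\gamma(s)-\gamma(r))$ that
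is continuous in $r$ and tends to $\theta(s)$ as $r\to s$. It is jointly
continuous as long as $s$ avoids the $s_p$. Using this branch, define the Euler
transform
\[
F(s)=\frac1{\Gamma(\lambda)}\int_{r<s}(\gamma(s)-\gamma(r))^{\lambda-1}
\tilde f(\gamma(r))\,d\gamma(r).
\]
It converges by \eqref{eq:local} and the assumption on $\alpha_0$. We write
$x=\gamma(s)$ and $t=\gamma(r)$.

\begin{lem}\label{lem:euler}
The vector $F$ has the following properties.
\begin{enumerate}
\item On each interval free of the times $s_p$, it solves \eqref{eq:system}
with exponents $\ba$, as a function of $x$.
\item Near the start of $\gamma$ we have $F=f$.
\item $F(s_p+0)-F(s_p-0)=c_p(\lambda)F(r_p)$ for each double point $p$.
\item $(x-z_n)v(x)F_n\to\sB_\gamma(\bz;\ba+\lambda)$ at the end of $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $k_\mu=(x-t)^{\mu-1}/\Gamma(\mu)$. Then
$\partial_xk_\lambda=k_{\lambda-1}=-\partial_tk_\lambda$ and
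$(x-t)k_{\lambda-1}=(\lambda-1)k_\lambda$. Since $\lambda>2$, we may
differentiate under the integral sign. Integration by parts gives
\begin{align*}
(x-z_j)F_j'&=(\lambda-1)F_j+\int k_{\lambda-1}\,(t-z_j)\tilde f_j\,dt\\
&=(\lambda-1)F_j+\int k_\lambda\,\bigl((1-\alpha_j-\lambda)\tilde f_j+\tilde f_{j-1}\bigr)dt
=F_{j-1}-\alpha_jF_j .
\end{align*}
The boundary term vanishes at $t=x$ because $\lambda>1$, and at $t=a$ by the
assumption on $\alpha_0$.

(2) On the initial straight piece $\phi=\theta_-$. Expand $\tilde f_j$ at $a$,
and apply term by term, with $\rho\in\alpha_0+\ZZ$, the appropriate one of the
beta integrals
\[
\int_{z_0}^xk_\lambda\frac{(t-z_0)^{-\rho-\lambda}}{\Gamma(1-\rho-\lambda)}\,dt
=\frac{(x-z_0)^{-\rho}}{\Gamma(1-\rho)},\qquad
\int_\infty^xk_\lambda\frac{\Gamma(\rho+\lambda)}{(z_0-t)^{\rho+\lambda}}\,dt
=\frac{\Gamma(\rho)}{(z_0-x)^{\rho}} .
\]
We find that $F_0=u$ and that all $F_j/u$ are holomorphic at $a$. By (1) and
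the uniqueness of $f$, we get $F=f$.

(3) For $r_p<r<s_p$, the two limits $\phi(r,s_p\pm0)$ agree. On this interval
$\theta(r)-\phi(r,s_p\pm0)$ is a continuous argument of
$\gamma'(r)/(p-\gamma(r))$, and it tends to $0$ as $r\to s_p$. By the
definition of $m_p$, therefore, $\phi(r,s_p\pm0)\to\theta(r_p)+\pi m_p$ as $r$
decreases to $r_p$.

Now let $s$ be close to $s_p$, and let $r$ decrease through $r_p$. The point
$\gamma(r)$ passes close by $\gamma(s)$. In the limit, $\phi$ changes by $\pi$
if $\gamma(s)$ lies to the right of the earlier branch, and by $-\pi$ if it
lies to the left. Since $\phi(r,r_p)\to\theta(r_p)$ as $r$ increases to $r_p$,
we obtain
\[
\phi(r,s_p\pm0)=\phi(r,r_p)+\pi(m_p\pm\varepsilon_p)\qquad(r<r_p).
\]
The integers $m_p\pm\varepsilon_p$ are even. By dominated convergence, the
range $r<r_p$ contributes $e^{\pi\ii\lambda(m_p\pm\varepsilon_p)}F(r_p)$ to
$F(s_p\pm0)$. The range $r>r_p$ contributes equally to both limits.

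(4) Put $C=\sB_\gamma(\bz;\ba+\lambda)$, and fix a point $t_0$ on the final
straight piece, where $\phi=\theta_+$. Suppose that $b$ is finite. The part of
$F_n$ coming from $\gamma$ before $t_0$ is bounded, and is negligible because
$\Re\alpha_n>0$. After $t_0$, formula \eqref{eq:limit} gives
$\tilde f_n(t)=-(C+o(1))\Gamma(\alpha_n+\lambda)(b-t)^{-\alpha_n-\lambda}$.
Substitute $b-t=(b-x)\tau$. By dominated convergence the required limit is
\[
C\,\frac{\Gamma(\alpha_n+\lambda)}{\Gamma(\alpha_n)\Gamma(\lambda)}
\int_1^\infty(\tau-1)^{\lambda-1}\tau^{-\alpha_n-\lambda}d\tau=C .
\]
Suppose that $b=\infty$. The part before $t_0$ is $O(|x|^{\lambda-1})$, and is
negligible because $\Re\alpha_n<-3$. After $t_0$ we have
$\tilde f_n(t)=(C+o(1))(t-z_n)^{-\alpha_n-\lambda}/\Gamma(1-\alpha_n-\lambda)$.
With $t-t_0=(x-t_0)\tau$, the limit is
\[
C\,\frac{\Gamma(1-\alpha_n)}{\Gamma(1-\alpha_n-\lambda)\Gamma(\lambda)}
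\int_0^1(1-\tau)^{\lambda-1}\tau^{-\alpha_n-\lambda}d\tau=C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal L_s$ consist of those $L\in\mathcal L(\gamma)$ with $s_p<s$ for
all $p\in L$. For such $L$, let $f^L(s)$ be the continuation of $f$ along
$\gamma/L$ up to $\gamma(s)$. We claim that
\[
F(s)=\sum_{L\in\mathcal L_s}c_L(\lambda)f^L(s).
\]
This holds near the start by Lemma \ref{lem:euler}(2). By (1), it persists
until $s$ passes some $s_p$. At that moment the sets $L\cup\{p\}$ with
$L\in\mathcal L_{r_p}$ join $\mathcal L_s$. So the right-hand side jumps by
$c_p(\lambda)\sum_{L\in\mathcal L_{r_p}}c_L(\lambda)f^L(r_p)$, which is
$c_p(\lambda)F(r_p)$ by the claim at the earlier time $r_p$. By (3), the
left-hand side has the same jump. This proves the claim.

Multiply the last component by $(x-z_n)v(x)$ and let $x$ tend to the end of
$\gamma$. The theorem follows from (4) and from \eqref{eq:limit} for the paths
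$\gamma/L$.
\end{proof}

\section{Poles and reduction to hyperlogarithms}\label{sec:special}

In this section, we specialize the exponents. Put $E_s=\ZZ_{>0}$ for $s\in S$,
and $E_\infty=\ZZ_{\le0}$. Call an index \emph{regular} if $z_0\ne z_1$,
$z_{n-1}\ne z_n$, and
\begin{align*}
\alpha_0-\alpha_j&\notin E_a\quad\text{for all $j>0$ with }a\in\{z_j,\infty\},\\
\alpha_j-\alpha_n&\notin E_b\quad\text{for all $j<n$ with }b\in\{z_j,\infty\}.
\end{align*}
Translation preserves regularity.

\begin{cor}\label{cor:regular}
For every framed path $\gamma$, the function $\sB_\gamma$ is holomorphic in
$\ba$ at every regular index.
\end{cor}

\begin{proof}
Suppose first that $\alpha_0,\alpha_n\notin\ZZ$. If $a=\infty$, the termwise
integration defining $f_j$ divides by $\alpha_j-\alpha_0-m$ with $m\ge0$. If
$a$ is finite, it divides by $m-\alpha_0$ when $z_j\ne a$, and by
$m+\alpha_j-\alpha_0$ when $z_j=a$. In both of these cases $m\ge1$, because
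$z_1\ne a$ forces $f_j/u$ to vanish at $a$ for all $j\ge1$. So $f$ has no pole
at our index, and by symmetry neither has $f^*$.

In general, take $\gamma$ generic by Lemma \ref{lem:homotopy}, and write
$\sB_\gamma(\bz;\ba)=\sum_Lc_L(\lambda)\sB_{\gamma/L}(\bz;\ba-\lambda)$ with
$\alpha_0-\lambda,\alpha_n-\lambda\notin\ZZ$.
\end{proof}

\begin{cor}\label{cor:hyper}
Let $\gamma$ be a generic path from $z_0$ to $z_n$, and suppose that
$z_0\ne z_1$ and $z_{n-1}\ne z_n$. Then for all $\lambda\in\CC$,
\[
\sB_\gamma(\bz;\lambda,\dots,\lambda)=\sum_{L\in\mathcal L(\gamma)}c_L(\lambda)\,
I_{\gamma/L}(z_0;e_{z_1}\cdots e_{z_{n-1}};z_n).
\]
If $z_0\ne z_n$, dividing by $\sum_Lc_L(\lambda)$ gives
$\hat B_\gamma(\bz;\lambda,\dots,\lambda)$.
\end{cor}

\begin{proof}
Take $\ba=(0,\dots,0,\epsilon)$ with $\epsilon>0$ in \eqref{eq:def}.
Integration over $t_n$ produces the factor
$(z_n-t_{n-1})^\epsilon/\Gamma(1+\epsilon)$, where $t_0=z_0$. Letting
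$\epsilon\to0$, we see that $\sB(\bz;0,\dots,0)$ is the hyperlogarithm, along
any path. Now apply Theorem \ref{thm:main} to $\bz$ and to $(z_0,z_n)$.
\end{proof}

For $\lambda=1/2$ all $c_p$ equal $\pm2$. The corollary then extends to all
paths the identity \cite[Theorem 7(2)]{HS} behind Zagier's formula.

\begin{example}\label{ex:curl}
The curl in \eqref{eq:curl} has one double point, with
$m_p=\varepsilon_p=1$. Put $q=e^{2\pi\ii\lambda}$ and
$I=I_\delta(z_0;e_{z_1};z_2)$. The sum in Corollary \ref{cor:hyper} is
$(I+2\pi\ii)+(q-1)I$, and $\sum_Lc_L=q$. The quotient is \eqref{eq:curl}.
\end{example}

\part{Paths with translation invariance}

\section{Classification of invariant paths}\label{sec:class}

In this section, we state the classification at fixed exponents and reduce it
to two propositions. Fix distinct $z,z'\in S$ and endpoints
$a\in\{z,\infty\}$, $b\in\{z',\infty\}$. Fix $\alpha,\alpha'\in\CC$ for which
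\eqref{eq:beta} is finite and nonzero, that is,
\begin{equation}\label{eq:ends}
\alpha-\alpha'\notin\ZZ_{>0}\ \text{ if $a$ and $b$ are finite},\qquad
\alpha-\alpha'\notin\ZZ_{\le0}\ \text{ otherwise}.
\end{equation}
Choose any $\beta\in\CC$ with
\begin{equation}\label{eq:inner}
\alpha-\beta\notin E_a,\qquad\beta-\alpha'\notin E_b .
\end{equation}
A \emph{test index} is an index
$(z,s_1,\dots,s_m,z';\alpha,\beta,\dots,\beta,\alpha')$ with $m\ge0$, where
$s_1\ne z$ and $s_m\ne z'$ if $m\ge1$. Test indices are regular.

Suppose that $a\ne b$. For a simple path $\delta$ from $a$ to $b$ and signs
$\epsilon,\epsilon'\in\{\pm1\}$, put
\[
\delta[\epsilon',\epsilon]=\delta\,\sigma_b^{\epsilon'}\,\delta^{-1}\sigma_a^{\epsilon}\,\delta,
\]
where $\sigma_s$ is a small circle around $s$, positively oriented in $\PP^1$.
We call $\delta[-\epsilon,\epsilon]$ a \emph{figure-eight path}.

\begin{thm}[Classification]\label{thm:class}
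Let $\gamma$ be a framed path from $a$ to $b$, and let
$\lambda\in\CC\setminus\ZZ$. The following are equivalent.
\begin{enumerate}
\item There is a constant $\kappa$ such that
$\sB_\gamma(\bz;\ba+\lambda)=\kappa\,\sB_\gamma(\bz;\ba)$ for all regular
indices with $(z_0,z_n;\alpha_0,\alpha_n)=(z,z';\alpha,\alpha')$.
\item There is such a constant for all test indices.
\item Either $\gamma$ is homotopic to a simple path, or $\gamma$ is homotopic
to a figure-eight path and
\[
\begin{cases}\alpha+\alpha'+\lambda\in\ZZ&\text{if $a$ and $b$ are finite},\\
\alpha-\alpha'\in\ZZ&\text{if exactly one of them is $\infty$}.\end{cases}
\]
\end{enumerate}
\end{thm}

When the two denominators are nonzero, the equation in (1) and (2) says
precisely that $\hat B_\gamma(\bz;\ba+\lambda)=\hat B_\gamma(\bz;\ba)$. Theorem
\ref{thm:simple} follows by taking $\alpha,\alpha'$ in general position. The
Zagier type is $\alpha=\beta=\alpha'=0$ with $a,b$ finite, and here no
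figure-eight is invariant. The Zhao type is $\alpha=1$, $\beta=\alpha'=0$ with
$(a,b)=(\infty,z')$, and here every figure-eight is invariant for every
$\lambda$.

We begin with the exceptional family.

\begin{lem}\label{lem:eight}
Let $\gamma=\delta[-\epsilon,\epsilon]$, and put
$x=e^{2\pi\ii\epsilon\alpha_0}$, $y=e^{2\pi\ii\epsilon\alpha_n}$,
$q=e^{2\pi\ii\epsilon\lambda}$. Then $\gamma$ is not homotopic to $\delta$. For
suitable framings,
$\sB_\gamma(\bz;\ba+\lambda)-\sB_\gamma(\bz;\ba)=\rho\,\sB_\delta(\bz;\ba)$,
where
\[
\rho=\begin{cases}(q-1)(y-q^{-1}x^{-1})&\text{if $a$ and $b$ are finite},\\
(q-1)\,y\,(1-y/x)&\text{if }b=\infty,\\
(1-q^{-1})\,y^{-1}(1-x/y)&\text{if }a=\infty.\end{cases}
\]
\end{lem}

\begin{proof}
Take $\delta$ generic. Represent $\gamma$ by a generic path which makes three
passes through a thin strip along $\delta$, joined by two U-turns, so that all
double points lie between different passes. Erasing any loop removes a U-turn,
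so $\gamma/L$ is homotopic to $\delta$ for $L\ne\emptyset$. By Theorem
\ref{thm:main} and Lemma \ref{lem:homotopy}, the formula holds with some $\rho$
depending only on $\alpha_0,\alpha_n,\lambda$.

We compute $\rho$ from $\bz=(z,z')$. A positive U-turn changes $\theta$ by
$\pi$ at a finite point, and by $-3\pi$ at $\infty$ (two right angles and a
large clockwise circle). Give $\gamma$ and $\delta$ the same $\theta_-$. In the
three cases, $\theta_+$ for $\gamma$ then exceeds that for $\delta$ by $0$,
$4\pi\epsilon$ and $-4\pi\epsilon$. Following $u$ forward and $v$ backward over
the three passes gives $\sB_\gamma=T(x,y)\,\sB_\delta$ for $\bz=(z,z')$, where
respectively
\[
T=y-1+x^{-1},\qquad T=y-x^{-1}y^2+x^{-2}y^2,\qquad T=1-y^{-1}+xy^{-2}.
\]
Since $\sB_\delta$ is translation invariant, $\rho=T(qx,qy)-T(x,y)$, as
claimed. As $T$ is not a monomial, $\gamma$ is not homotopic to $\delta$ by
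Lemma \ref{lem:homotopy}.
\end{proof}

The next two propositions are proved in Sections \ref{sec:indep} and
\ref{sec:loop}.

\begin{prop}\label{prop:indep}
Let $\gamma_1,\dots,\gamma_N$ be nontrivial, pairwise non-homotopic framed
paths from $a$ to $b$. Then $\sB_{\gamma_1},\dots,\sB_{\gamma_N}$ are linearly
independent over $\CC$ as functions on the set of test indices.
\end{prop}

\begin{prop}\label{prop:loop}
Suppose that a homotopy class of paths from $a$ to $b$ contains neither a
simple path nor a figure-eight path. Then it contains a generic path $\gamma$
with a double point $p$ such that $\gamma/p$ is nontrivial and is not homotopic
to $\gamma/L$ for any $L\in\mathcal L(\gamma)$ other than $\{p\}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Lemma \ref{lem:homotopy}, each condition depends only on the homotopy class
of $\gamma$. Theorem \ref{thm:main} and Lemma \ref{lem:eight} show that (3)
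implies (1), and (1) contains (2).

Assume (2). If the class contains neither a simple nor a figure-eight path,
choose $\gamma$ and $p$ by Proposition \ref{prop:loop}. On test indices we have
$\sum_Lc_L(\lambda)\sB_{\gamma/L}-\kappa\sB_\gamma=0$. Collect the terms by
homotopy classes, using Lemma \ref{lem:homotopy}. The coefficient of
$\sB_{\gamma/p}$ is $c_p(\lambda)\ne0$, contrary to Proposition
\ref{prop:indep}. If $\gamma$ is a figure-eight path, Lemma \ref{lem:eight}
gives $(1-\kappa)\sB_\gamma+\rho\,\sB_\delta=0$. Hence $\rho=0$ by Proposition
\ref{prop:indep}. As $q\ne1$, this is the condition in (3).
\end{proof}

\section{Linear independence of paths}\label{sec:indep}

In this section, we prove Proposition \ref{prop:indep}. The argument adapts
Chen's duality between iterated integrals and the group ring \cite{Chen} to our
twisted endpoints.

\begin{proof}[Proof of Proposition \ref{prop:indep}]
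\emph{Step 1: reduction to $\beta=0$.} Replace each $\gamma_j$ by a generic
path with the least number of double points in its class. Theorem
\ref{thm:main} expresses $\sB_{\gamma_j}(\bz;\ba)$ as
$\sB_{\gamma_j}(\bz;\ba-\beta)$ plus a combination of integrals, with exponents
$\ba-\beta$, along classes that have representatives with fewer double points.
This substitution is unitriangular, and it preserves \eqref{eq:ends} and
\eqref{eq:inner}. So we may assume $\beta=0$.

\emph{Step 2: the group ring.} Choose a base point and disjoint arcs $\eta_s$
from it to the points $s\in\hat S$. Let $g_s\in\Pi=\pi_1(\CC\setminus S)$ be
the positive loop around $s$ along $\eta_s$. Arrange the arcs so that
$g_z\,g\,g_{z'}g_\infty=1$, where $g$ is the product of the remaining $g_s$.
Omitting any one $g_s$ leaves a free basis of $\Pi$. The map
$w\mapsto\eta_a^{-1}w\eta_b$ identifies
$\langle g_a\rangle\backslash\Pi/\langle g_b\rangle$ with the set of homotopy
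classes. Give all these paths the same framing.

For the test index with inner points $\bs=(s_1,\dots,s_m)$, let
$\Phi_{\bs}(w)$ be the value of $\sB_{\eta_a^{-1}w\eta_b}$, and extend
$\Phi_{\bs}$ linearly to $\Lambda=\CC[\Pi]$. By \eqref{eq:local} there are
$x,y\in\CC^\times$, given by the monodromies of $u$ and $v$, such that every
$\Phi_{\bs}$ vanishes on
\[
R=(g_a-x)\Lambda+\Lambda(g_b-y).
\]
If $a=b$, we add $\CC\cdot1$ to $R$, as Lemma \ref{lem:homotopy} allows. The
equation $g_a^kwg_b^l=w$ forces $k=l=0$, unless $a=b$ and
$w\in\langle g_a\rangle$. Hence representatives of the nontrivial homotopy
classes form a basis of $\Lambda/R$. We must show that
$\bigcap_{\bs}\ker\Phi_{\bs}=R$.

From now on $s,s'$ run through $S$. Put $\Delta_s=g_s-1$ and
\[
K=\sum_{s\ne z,z'}\CC\Delta_s+\sum_{s\ne z,\ s'\ne z'}\Delta_s\Lambda\Delta_{s'} .
\]
The group $\Pi$ is generated by $g_a$ and the $g_s$ with $s\ne z$, and also by
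$g_b$ and the $g_s$ with $s\ne z'$. Therefore
\[
\Lambda=\CC+(g_a-x)\Lambda+\sum_{s\ne z}\Delta_s\Lambda
=\CC+\Lambda(g_b-y)+\sum_{s\ne z'}\Lambda\Delta_s .
\]
Inserting the second expression into the first gives
$\Lambda=R+K+\CC+\CC g_{z'}$, and shows that $\Delta_s\Lambda\subset R+K$ for
$s\ne z,z'$. Modulo $R+K$ we have $1\equiv y^{-1}g_{z'}$ if $b=z'$, and
$1\equiv0$ if $a=b$. In the remaining case $(a,b)=(z,\infty)$ we have
$1=g_zgg_{z'}g_\infty\equiv xy\,gg_{z'}\equiv xy\,g_{z'}$. Thus
\begin{equation}\label{eq:span}
\Lambda=R+K+\CC g_{z'} .
\end{equation}

The augmentation ideal $J\subset\Lambda$ is free on the $\Delta_s$ as a left
and as a right module, and $\bigcap_mJ^m=0$ \cite{Fox}. Put $K_m=K\cap J^m$.
Then $K_1=K$, and $K_m=\sum_{s\ne z,s'\ne z'}\Delta_sJ^{m-2}\Delta_{s'}$ for
$m\ge2$. In particular $K_m/K_{m+1}$ is spanned by the products
$\Delta_{\bs}=\Delta_{s_1}\cdots\Delta_{s_m}$ with $s_1\ne z$ and $s_m\ne z'$.

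\emph{Step 3: values on $K$.} Put $W(t)=\int_t^bv(\tau)d\tau$. This is
$(z'-t)^{\alpha'}/\Gamma(1+\alpha')$ if $b$ is finite, and
$\Gamma(-\alpha')(t-z')^{\alpha'}$ if $b=\infty$. For sequences $\bs,\bs'$ of
inner points of test indices, both of length $m$, we claim that
\begin{equation}\label{eq:diag}
\Phi_{\bs}(K_{m+1})=0\quad(m\ge0),\qquad
\Phi_{\bs}(\Delta_{\bs'})=\delta_{\bs,\bs'}(2\pi\ii)^mu(s_1)W(s_m)\quad(m\ge1).
\end{equation}
Here $u$ and $W$ are continued along the arcs $\eta_s$. The product
$u(s_1)W(s_m)$ is finite and nonzero by \eqref{eq:inner}. By Corollary
\ref{cor:regular}, it suffices to prove \eqref{eq:diag} when
$\alpha,\alpha',\alpha-\alpha'\notin\ZZ$, so that $f$ and $f^*$ are finite.

The ring $\Lambda$ acts from the right on the solutions of \eqref{eq:system} by
analytic continuation, and $\Phi_{\bs}(\xi)=\langle f\xi,f^*\rangle$. Let $V_j$
be the invariant subspace $h_0=\dots=h_{j-1}=0$. We have $f\Delta_s\in V_1$ for
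$s\ne z$. For $1\le j\le m$ and $h\in V_j$ the component $h_j$ is constant, so
$V_jJ\subset V_{j+1}$. The elements of $V_{\max(m,1)}$ have no finite
singularity except $z'$, so $\Delta_{s'}$ kills them for $s'\ne z'$. If $m=0$,
we also have $f\Delta_s=0$ for $s\ne z,z'$. These facts give $fK_{m+1}=0$.

For $1\le j\le m$, the $j$-th component of a solution is a primitive of
$e_{s_j}$ times the preceding one. Taking residues successively, we see that
$h=f\Delta_{\bs'}\in V_m$ has $h_m=\delta_{\bs,\bs'}(2\pi\ii)^mu(s_1)$. Before
the last factor $\Delta_{s_m'}$ is applied, the $m$-th component has at most a
logarithmic singularity at $s_m'\ne z'$. The last component then has a finite
limit there, the same on each branch. Hence $h_{m+1}(s_m')=0$. Evaluating the
constant $\langle h,f^*\rangle=h_mW(t)+(t-z')h_{m+1}(t)v(t)$ at $t=s_m'$ proves
\eqref{eq:diag}.

\emph{Step 4: conclusion.} In $\CC\setminus\{z,z'\}$ the path
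$\eta_a^{-1}g_{z'}\eta_b$ is homotopic to a nontrivial simple path. So
$\Phi_\emptyset(g_{z'})\ne0$ by \eqref{eq:beta} and \eqref{eq:ends}. Suppose
that all $\Phi_{\bs}$ vanish on $\xi$. By \eqref{eq:span} and
$\Phi_\emptyset(K)=0$, we may subtract an element of $R$ and assume $\xi\in K$.
By \eqref{eq:diag}, $\xi\in K_m$ implies $\xi\in K_{m+1}$. Hence $\xi=0$.
\end{proof}

\begin{rem}\label{rem:recover}
The same argument reduces Theorem \ref{thm:HS} to simple paths. Assume its
hypothesis, with $\hat B_\gamma$ defined, and take $\ba\in\Omega$. Enclose
$z_1,\dots,z_{n-1}$ and the given point $o\in\{z,z',\infty\}$ in a disc that
avoids $\gamma$ and the other two points. Regard this disc as one puncture, so
that $K=\Delta_{z'}\Lambda\Delta_z$. The solution $f\Delta_{z'}$ lies in $V_1$
if $o=z'$, and in $V_n$ otherwise. In each case $\Delta_z$ kills that space.
Thus the numerator and the denominator of $\hat B$ both vanish on $R+K$. By
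\eqref{eq:span}, their quotient is the same along $\gamma$ as along a simple
path, where Theorem \ref{thm:main} gives invariance.
\end{rem}

\section{A loop that does not cancel}\label{sec:loop}

In this section, we prove Proposition \ref{prop:loop}. The idea is to draw the
path carefully and to erase a shortest loop.

\subsection{Words and chords}

Choose $o\in\hat S\setminus\{a,b\}$. Join every other $s\in\hat S$ to $o$ by an
arc, the \emph{cut} of $s$, so that the cuts meet only at $o$. Cutting $\PP^1$
along them gives a disc, which we identify with a round disc. Each cut
contributes two open \emph{sides} to its boundary, separated by the \emph{tip}
$s$. The gluing of the two sides preserves the order of points as seen from the
tip.

We record a passage through the cut of $s$ by a letter $g_s^{\pm1}$. Homotopy
classes of paths from $a$ to $b$ then correspond bijectively to \emph{normal
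words}: reduced words that neither begin with $g_a^{\pm1}$ nor end with
$g_b^{\pm1}$. The normal word of a path is obtained from its word by deleting
letters. A path is trivial exactly when $a=b$ and its normal word is empty.

Let $w=w_1\cdots w_k$ be the normal word of the given class. We draw $\gamma$
as a sequence of straight chords $C_0,\dots,C_k$. The chord $C_0$ starts at the
tip $a$, and $C_k$ ends at the tip $b$. The chord $C_{j-1}$ ends on the side
prescribed by $w_j$, and $C_j$ starts at the matching point of the opposite
side. As $w$ is reduced, no chord has both ends on one side.

We choose the endpoints in order, by the following rule. Let $j<k$, and let
$C_h,\dots,C_{j-1}$ be the longest run of pairwise disjoint chords just before
$C_j$. Consider those among them that have an endpoint on the side $A$ where
$C_j$ must end. They divide the disc into convex regions, each of which borders
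an interval of $A$. So we can choose the end of $C_j$ in such a way that $C_j$
meets none of them. We also keep all passages distinct and avoid triple points.
After an isotopy, $\gamma$ is then generic.

Double points are the \emph{crossings} $(i,j)$, where $i<j$ and $C_i,C_j$ meet
inside the disc. Erasing the loop of $(i,j)$ deletes the letters
$w_{i+1},\dots,w_j$. We call $j-i$ its \emph{length}. Loops in the same
$L\in\mathcal L(\gamma)$ delete disjoint sets of letters. Since the class is
not simple, crossings exist. Let $\ell$ be their least length.

\subsection{Proof of Proposition \ref{prop:loop}}

\emph{Step 1: crossings of length $\ell$.} Let $(i,j)$ have length $\ell$. Then
$C_i,\dots,C_{j-1}$ are pairwise disjoint. If $j<k$, our rule implies that
$C_i$ has no endpoint on the side where $C_j$ ends. This means that
$w_{i+1}\ne w_{j+1}$, and that $w_i\ne w_{j+1}^{-1}$ if $i>0$. Consequently
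$w_1\cdots w_iw_{j+1}\cdots w_k$ is reduced, and its longest common prefix with
$w$ has $i$ letters. The same is clear if $j=k$.

Thus different crossings of length $\ell$ give different reduced words with
$k-\ell$ letters. Every other nonempty $L$ leaves fewer letters. If one of
these words is normal, its crossing has the required property. Note here that
the word is nonempty if $a=b$, since $C_0$ and $C_k$ then share a tip and do
not cross.

We may therefore assume that none of them is normal. Then $\ell<k$, and:
\begin{itemize}
\item[$(*)$] every crossing of length at most $\ell$ is either $p=(0,\ell)$
with $w_{\ell+1}=g_a^{\pm1}$, or $p'=(k-\ell,k)$ with $w_{k-\ell}=g_b^{\pm1}$.
\end{itemize}
From here on we use only $(*)$, and not the drawing rule. Reversing $\gamma$ if
necessary, we may assume that $p$ is a crossing.

\emph{Step 2: consecutive letters of $w$ are different.} Otherwise take a
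maximal run of at least two equal letters. Let $w_r$ be the one whose passage
is nearest to the tip. One of $C_{r-1},C_r$ joins the two sides of that cut.
The boundary arc which it cuts off around the tip contains exactly one endpoint
of the other. So $(r-1,r)$ is a crossing of length $1$. Erasing it only
shortens the run and leaves a normal word, contrary to $(*)$.

\emph{Step 3: possible competitors of $p$.} Write $w=Ug_a^\epsilon V$, where
$U$ has $\ell$ letters. By Step 2, $V$ is the normal word of $\gamma/p$. It is
nonempty if $a=b$, because $w$ is normal. So $\gamma/p$ is nontrivial, and we
are done unless some $L\ne\{p\}$ also gives the normal word $V$.

Such an $L$ is nonempty and deletes at most $\ell+1$ letters. There are three
possibilities. It may be one crossing $(i,\ell+1+i)$, and then the remaining
word is $V$ letter by letter. It may be $\{p'\}$, and then
$V=w_1\cdots w_{k-\ell-1}$. Finally it may be $\{p,p'\}$ with $\ell=1$. Then
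$w_2\cdots w_{k-1}=w_3\cdots w_k$, so $k=2$ by Step 2, and $\{p'\}$ gives $V$
as well. In all cases there is an $i\ge0$ such that $w_1\cdots w_i$ is a prefix
of $V$ and one of the following holds:
\begin{itemize}
\item[(A)] $C_i$ crosses $C_{\ell+1+i}$;
\item[(B)] $V=w_1\cdots w_i$, $w_{i+1}=g_b^{\pm1}$, and $C_{i+1}$ crosses $C_k$.
\end{itemize}

\emph{Step 4: three strands.} We will use an evident fact about chords.
\begin{itemize}
\item[(F)] Let $X,Y,Z$ start in this order on a boundary arc $A$ and end
outside $A$. If $Y$ is disjoint from $X$ and $Z$, then $X$ does not cross $Z$,
and the end of $Y$ lies between the other two ends in the complement of $A$.
\end{itemize}
Put $X_t=C_t$ and $Z_t=C_{\ell+1+t}$, and let $Y_t$ be $C_{\ell-t}$ reversed.
We follow these chords for $t=0,1,\dots,i$, and stop as soon as $Y_t$ crosses
$Z_t$.

For $t=0$, let $A_0$ be the arc formed by the tip $a$ and its two sides. The
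three chords start on $A_0$ in the order $Y_0,X_0,Z_0$. They end outside $A_0$,
by Step 2 and the normality of $w$. Since $Y_0$ crosses $X_0$, the conclusion
of (F) holds unless $Y_0$ crosses $Z_0$.

Let $1\le t\le i$, and suppose that the conclusion of (F) has held at all
earlier stages. The chords $X_{t-1}$ and $Z_{t-1}$ end on the same side, since
$w_t=w_{\ell+1+t}$. So $Y_{t-1}$ ends between them on that side. We have thus
obtained $w_r=w_{\ell+1-r}^{-1}$ for all $r\le t$. As $U$ is reduced, this
forces $2t<\ell$. The chords $X_t,Y_t,Z_t$ start in this order on one side
$A_t$, and $X_t,Y_t$ are disjoint because $0<\ell-2t<\ell$. Again the
conclusion of (F) holds unless $Y_t$ crosses $Z_t$.

Suppose that we pass $t=i$ without stopping. Then $X_i$ does not cross $Z_i$,
so we are in case (B). Here $X_i$ ends on a side of the cut of $b$, and
$Z_i=C_k$ ends at its tip. The arc $A_i$ belongs to a different cut, because
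$w$ does not end with $g_b^{\pm1}$. Hence $Y_i$ ends on the same side as $X_i$,
nearer to the tip. As before, this gives $2(i+1)<\ell$. Now $X_{i+1}$,
$Y_{i+1}$ and the reverse of $C_k$ start in this order on the arc formed by the
opposite side and the tip, and they end outside it. The first crosses the third
by (B). By (F), $Y_{i+1}$ crosses one of them. This crossing has length
$\ell-2i-2$ or $2i+2$, which is less than $\ell$, a contradiction.

So we stop at some $t\le i$. The crossing $(\ell-t,\ell+1+t)$ has length
$2t+1\le\ell$, and by $(*)$ it is $p'$. Therefore $\ell=2t+1$, $k=\ell+1+t$,
and, with $P=w_1\cdots w_t$,
\[
U=Pg_b^{\epsilon'}P^{-1},\qquad w=Pg_b^{\epsilon'}P^{-1}g_a^\epsilon P
\qquad(\epsilon'=\pm1).
\]

\emph{Step 5: the remaining words.} The only crossing among $C_0,\dots,C_\ell$
is $p$. So the loop of $p$ is a simple closed curve, and the part of $C_0$
before $p$ does not meet it. Its word $U$ is conjugate to $g_b^{\epsilon'}$, so
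it bounds a disc containing $b$ and no other point of $\hat S$. If $a=b$, the
initial part of $C_0$ lies in this disc and $U\in\langle g_a\rangle$, which is
false. Hence $a\ne b$.

Prolong the initial part of $C_0$ inside the disc to a simple path $\delta$
ending at $b$. Its word $P'$ satisfies $P'g_b^{\epsilon'}P'^{-1}=U$, so
$P'\in P\langle g_b\rangle$. Thus $\gamma$ is homotopic to
$\delta[\epsilon',\epsilon]$. Figure-eights are excluded, so
$\epsilon'=\epsilon$. This class has a representative with just one double
point: leave $a$, go once around the whole arc $\delta$, cross the initial
piece, and proceed to $b$. Erasing its only loop gives a path homotopic to
$\delta$, which is nontrivial and does not lie in the given class. This
representative has the required property. \qed

\section{A criterion for a single sequence of points}\label{sec:single}

In this section, we fix distinct points $z_0,\dots,z_n$ and consider paths from
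$z_0$ to $z_n$ in their complement. We replace the hypothesis of Theorem
\ref{thm:HS} by one that is necessary and sufficient. For one sequence with
repeated points or an infinite end, we give no criterion beyond Theorem
\ref{thm:main} itself.

Choose disjoint smooth arcs $\eta_0,\dots,\eta_n$ from a base point to
$z_0,\dots,z_n$, whose initial angles increase in $[0,2\pi)$. Let $g_j$ be the
corresponding positive loops. Let $N=(N_{jk})_{0\le j,k\le n}$ be the upper
triangular matrix with diagonal entries $x_j-1$, where the $x_j$ and the
$N_{jk}$ ($j<k$) are indeterminates. Define a representation $M$ of the free
group by $M(g_j)=1+Ne_{jj}$, where $e_{jj}$ is a matrix unit. This is the usual
shape of the monodromy of an Okubo system \cite{BJL,Konnai}. For
$\gamma=\eta_0^{-1}w\eta_n$, let $P_\gamma$ be the $(0,n)$ entry of $M(w)N$. It
is a linear combination of the products
\begin{equation}\label{eq:chains}
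N_{0j_1}N_{j_1j_2}\cdots N_{j_rn}\qquad(0<j_1<\dots<j_r<n)
\end{equation}
with coefficients in $\ZZ[x_0^{\pm1},\dots,x_n^{\pm1}]$. Let $P_\gamma^0$ be
the coefficient of $N_{0n}$.

\begin{thm}\label{thm:single}
The meromorphic function $\hat B_\gamma(\bz;\ba)$ of $\ba$ is defined exactly
when $P_\gamma^0\ne0$. In that case it is translation invariant if and only if
$P_\gamma/P_\gamma^0$ is homogeneous of degree zero in $x_0,\dots,x_n$.
\end{thm}

\begin{proof}
Let $\vartheta_j$ be the final value of the continuous tangent angle of
$\eta_j$. For $j<k$, rounding the corner of $\eta_j^{-1}\eta_k$ gives a simple
generic path with framing $(\vartheta_j+\pi,\vartheta_k)$. We use these angles
throughout, and take $\ba\in\Omega$. Let $f^{(j)}$ be the vector $f$ for
$(z_j,\dots,z_n)$ starting at $z_j$. Let $f^{*(j)}$ be the vector $f^*$ for
$(z_0,\dots,z_j)$ ending at $z_j$. Extend both by zeros, and specialize
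\[
x_j=e^{-2\pi\ii\alpha_j},\qquad N_{jk}=2\pi\ii\,\langle f^{(j)},f^{*(k)}\rangle .
\]
Then $N_{jk}=0$ for $j>k$, and the reflection formula gives $N_{jj}=x_j-1$. For
$j<k$, the entry $N_{jk}$ is $2\pi\ii$ times the integral $\sB$ for
$(z_j,\dots,z_k)$ along a simple generic path. It is therefore translation
invariant.

At $z_j$, the system \eqref{eq:system} has a residue of rank one with the
non-integral eigenvalue $-\alpha_j$. So every solution $h$ is a holomorphic
solution plus a multiple of $f^{(j)}$. The holomorphic part pairs to zero with
$f^{*(j)}$, because the pairing is constant and has monodromy $x_j^{-1}\ne1$.
Hence $h(g_j-1)=2\pi\ii\langle h,f^{*(j)}\rangle f^{(j)}$. Thus $M$ is the
monodromy in the basis $f^{(j)}$, and $2\pi\ii\,\sB_\gamma(\bz;\ba)=P_\gamma$.
The same computation for the sequence $(z_0,z_n)$ gives
$\sB_\gamma=P_\gamma^0\,\sB_{\eta_0^{-1}\eta_n}$. So $\hat B_\gamma$ is
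$P_\gamma/P_\gamma^0$ times a nonzero translation invariant factor. Translation
by $\lambda$ multiplies all $x_j$ by $e^{-2\pi\ii\lambda}$ and fixes the
products \eqref{eq:chains}.

It remains to show that these products are linearly independent over the ring
of entire functions of $\ba$ with period $1$ in each variable. We use induction
on $n$. The case $n=1$ is \eqref{eq:beta}. For $n\ge2$ we use the first
contiguous relation of \cite[Section 5]{HS}, in the following form. Let $T$ be
the shift $\alpha_0\mapsto\alpha_0+1$, and put
$D=\alpha_1-\alpha_0-(z_1-z_0)T$. Since $Tu=u'$, we have
$Du=(t-z_1)u'+\alpha_1u$, and hence $Df_1=u$. By \eqref{eq:limit}, $D$ kills
$N_{01}$, and it deletes the entry $(z_1;\alpha_1)$ from the index of $N_{0j}$
for $j>1$.

Apply $D$ to a linear relation. It commutes with the periodic coefficients and
with the factors $N_{jk}$ for $j>0$. By the induction hypothesis for
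$(z_0,z_2,\dots,z_n)$, the coefficients of all products not beginning with
$N_{01}$ vanish. Divide what remains by $N_{01}$, and apply the induction
hypothesis to $(z_1,\dots,z_n)$.
\end{proof}

\end{document}
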